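\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\toh}{\mathcal{T}[h_b]}
\newcommand{\mfT}{\mathfrak T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Global solutions and blow-up for the Boussinesq-Peregrine system]{Global solutions and finite time blow-up for the one-dimensional Boussinesq-Peregrine system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Boussinesq-Peregrine system models long waves over an uneven bottom. It has a simplified version, derived for small bottom variation, which Molinet and Talhouk proved to be globally well-posed in $H^s\times H^{s+1}$, $s>1/2$, for bottoms in $H^{s+1}$ and positive initial depth. We show that the simplified system has a unique global solution over any bounded measurable bottom, for all data in $L^\infty\times W^{1,\infty}$ with nonnegative depth. It is globally well-posed in $H^s\times H^{s+1}$ for a class of bottoms containing $H^s$ and all smooth periodic functions, and the threshold $s>1/2$ is sharp. We then prove that global existence does not extend to the full system: over an explicit periodic bottom of arbitrarily small amplitude and slope, some smooth compactly supported data with positive depth blow up in finite time.
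\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the global Cauchy problem for the system proposed by D. H. Peregrine \cite{Per} for long gravity waves over a variable bottom. In one space dimension it reads
\begin{equation}\label{BP}
\left\{
\begin{array}{lcl}
\zeta_t+(hu)_x&=&0,\\
(1+\mu\toh)u_t+\zeta_x+\eps uu_x&=&0.
\end{array}\right.
\end{equation}
Here $\zeta$ is the surface elevation, $u$ the velocity and $b$ the bottom profile. The depth at rest is $h_b=1-\beta b$ and the total depth is $h=h_b+\eps\zeta$. The positive parameters $\eps,\mu,\beta$ measure the wave amplitude, the shallowness and the bottom amplitude, and
\begin{equation}\label{deftoh}
\toh u=-\frac1{3h_b}(h_b^3u_x)_x+\frac{\beta}{2h_b}\big[(h_b^2b_xu)_x-h_b^2b_xu_x\big]+\beta^2b_x^2u .
\end{equation}
Discarding the terms of size $O(\beta\mu)$ gives the small bottom variation model
\begin{equation}\label{BPW}
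\left\{
\begin{array}{lcl}
\zeta_t+(hu)_x&=&0,\\
u_t+\zeta_x+\eps uu_x-\frac\mu3u_{txx}&=&0.
\end{array}\right.
\end{equation}

For $b=0$ both systems reduce to the classical Boussinesq system. In that case, for positive initial depth, Schonbek \cite{Sch} built global weak solutions from an entropy and Amick \cite{Ami} proved their regularity for smooth data. Molinet, Talhouk and Zaiter \cite{MTZ} obtained global well-posedness in $H^s\times H^{s+1}$, $s>1/2$. We also mention the numerical study \cite{KS}, and the long time results of Burtea \cite{Bur} for BBM-type Boussinesq systems with bore-like data.

For large bottom variations, long time existence was obtained by M\'esognon-Gireau \cite{Mes} for a modification of \eqref{BP} and by Duch\^ene and Israwi \cite{DI} for \eqref{BP} itself. See \cite{LSX} for a related model. The work closest to ours is that of Molinet and Talhouk \cite{MT}. Their main theorem states that \eqref{BPW} is unconditionally globally well-posed in $H^s\times H^{s+1}$, $s>1/2$, if $b\in H^{s+1}$ and the initial depth is positive. For \eqref{BP}, with $b\in W^{s+2,\infty}$ and $\beta$ small, they prove well-posedness on times of order $\mu^{1/2}/\max(\eps,\beta)$.

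Our first aim is to remove from their main theorem the regularity of the bottom, the decay at infinity and the strict positivity of the depth. It is then natural to ask whether smooth solutions of the full system \eqref{BP} with positive depth are global too. We show that they need not be. We know of no earlier blow-up result for \eqref{BP} with positive depth.

\subsection{Statement of the main results}
We write $h_0=1+\eps\zeta_0-\beta b$ and $Y^s=H^s(\R)\times H^{s+1}(\R)$. The other spaces are defined in Section \ref{sec2}.

\begin{definition}
A pair $(\zeta,u)\in L^\infty(]0,T[;L^\infty\times W^{1,\infty})$ is a solution of \eqref{BP} or \eqref{BPW} with data $(\zeta_0,u_0)$ if the equations hold in the sense of distributions and $(\zeta,u)(t)\to(\zeta_0,u_0)$ in $\mathcal D'(\R)$ as $t\to0$.
\end{definition}

\begin{definition}
Let $s>1/2$. We call \eqref{BPW} unconditionally globally well-posed in $Y^s$ if each datum in $Y^s$ with $h_0\ge0$ gives rise to a solution in $C(\R_+;Y^s)$ and if, for every $T>0$, this solution is unique in $L^\infty(]0,T[;Y^s)$ and depends continuously on the datum in $C([0,T];Y^s)$.
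\end{definition}

\begin{theorem}\label{thmA}
Let $\eps,\mu,\beta>0$.
\begin{enumerate}
\item Let $b\in L^\infty(\R)$. For every $(\zeta_0,u_0)\in L^\infty\times W^{1,\infty}$ with $h_0\ge0$, system \eqref{BPW} has a unique solution in $L^\infty_{loc}([0,\infty[;L^\infty\times W^{1,\infty})$. It satisfies $h\ge0$.
\item Let $s>1/2$ and $b\in H^s+H^{s+1}_{ul}$. Then \eqref{BPW} is unconditionally globally well-posed in $Y^s$.
\item Let $0\le s\le1/2$ and $b=0$. There are data in $C_c^\infty\times C_c^\infty$ with $h_0\ge1$, tending to $0$ in $Y^s$, and times $t_n\to0$, such that the associated solutions satisfy $|\zeta_n(t_n)|_{H^s}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Let $\eps,\mu,\beta,\delta>0$. There exist a periodic trigonometric polynomial $b$, with $|b|_{W^{1,\infty}}\le\delta$ and $h_b\ge1/2$, and $T_0>0$ with the following property. For each $T\in\,]0,T_0]$ there is $u_0\in C_c^\infty(\R)$, with $|u_0|_{H^1}\lesssim T^{-1}$, such that the solution of \eqref{BP} with data $(0,u_0)$ belongs to $C([0,T[;Y^s)$ for all $s$, satisfies $h>0$, and
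\begin{equation}\label{rate}
|u(t)|_{\infty}\sim\frac1{T-t},\qquad |u(t)|_{L^2}\gtrsim\frac1{T-t},\qquad 0\le t<T .
\end{equation}
\end{theorem}

The bottom is given by \eqref{bottom}. Over the same bottom, \eqref{BPW} is globally well-posed by Theorem \ref{thmA}. The proof of Theorem \ref{thmB} uses the following local theory, in which $\beta$ is arbitrary.

\begin{theorem}\label{thmC}
Let $s>1/2$ and $b\in C_b^\infty(\R)$ with $\inf h_b>0$. Then \eqref{BP} is unconditionally locally well-posed in $Y^s$. If $h_0\ge0$, the maximal existence time $T^*$ can be finite only if $\int_0^{T^*}|u(t)|_\infty dt=\infty$, and
\begin{equation}\label{life}
T^*\ge\frac{c\,\mu^{1/4}}{\eps\beta|b_x|_\infty\big(|\zeta_0|_{L^2}+|u_0|_{L^2}+\sqrt\mu\,|u_{0,x}|_{L^2}\big)},
\end{equation}
where $c>0$ depends only on upper bounds for $h_b$, $1/h_b$ and $\sqrt\mu\beta|b_x|$.
\end{theorem}

\begin{remark}
The simulations in \cite{KS} show a singular or nearly singular behavior when $b=0$ and $h_0$ vanishes at a point. By Theorem \ref{thmA}, smooth solutions with $h_0\ge0$ stay smooth.
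\end{remark}

\begin{remark}
For $\eps\sim\beta\sim\mu$ and data of size one, the time in \eqref{life} is of order $\mu^{-7/4}$, against $\mu^{-1/2}$ in \cite{MT}. We do not claim $H^s$ bounds uniform in $\mu$ on this interval. Theorem \ref{thmB} shows that the dependence of \eqref{life} on the size of the data is optimal for large data.
\end{remark}

\begin{remark}
In Theorem \ref{thmB} the data and the curvature of the bottom are large, so the blow-up occurs outside the regime in which \eqref{BP} approximates water waves. We leave open whether \eqref{BP} can blow up over a bottom that decays at infinity, or that is small in a higher order norm.
\end{remark}

Let us describe the blow-up mechanism. For large $u$, conservation of mass makes the term $\zeta_x$ negligible. After a change of variables, the second equation of \eqref{BP} over our bottom becomes a rapidly oscillating perturbation of
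\[
(1-\partial_z^2)v_t+(v^2)_z=\nu v^2,\qquad \nu>0 .
\]
This equation has the explicit solution $\frac1{\nu(T-t)}Q\big(z-\frac1\nu\ln\frac T{T-t}\big)$, where
\begin{equation}\label{Q}
Q(\xi)=\tfrac32\,\mathrm{sech}^2(\xi/2),\qquad Q-Q''=Q^2 .
\end{equation}
It is a solitary wave that grows, accelerates and reaches infinity in finite time. We prove that this behavior survives both the oscillations and the coupling with $\zeta$.

Section \ref{sec2} collects notations and linear estimates. Section \ref{sec3} contains the local theory for both systems and the proof of Theorem \ref{thmC}. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec4} and \ref{sec5}. The computations on the operator $1+\mu\toh$ are gathered in the Appendix.

\section{Notations and preliminary}\label{sec2}
\subsection{Notations and function spaces}
Replacing $(\zeta,u,b)$ by $(\eps\zeta,\eps u,\beta b)$ and dividing $t$ and $x$ by $\sqrt{\mu/3}$, we assume from now on that
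\[
\eps=\beta=1,\qquad \mu=3,\qquad\text{and we set}\quad d=h_b=1-b .
\]
We write $a\lesssim a'$ if $a\le Ca'$, and $a\sim a'$ if also $a'\lesssim a$. The $L^\infty$ norm is $|\cdot|_\infty$. The space $C_0$ consists of the continuous functions vanishing at infinity, and $C_b^\infty$ of the functions that are bounded with all their derivatives. We fix an even $\chi\in C_c^\infty(]-2,2[)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The uniformly local spaces are defined by the norms
\[
|f|_{L^1_{ul}}=\sup_y\int_y^{y+1}|f|,\qquad |f|_{H^s_{ul}}=\sup_y|\chi(\cdot-y)f|_{H^s}.
\]
We set $\Lambda=(1-\partial^2)^{1/2}$ and $G=(1-\partial^2)^{-1}$. Thus $G$ is the convolution with $\frac12e^{-|\cdot|}$, and $\partial^2G=G-1$. Schonbek's entropy function is $\sigma_0(r)=r\ln r-r+1$, with $\sigma_0(0)=1$. For $r\ge0$ it satisfies
\begin{equation}\label{sig}
0\le\sigma_0(r)\le(r-1)^2,\qquad r\le\sigma_0(r)+2 .
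\end{equation}

\subsection{Some preliminary estimates}
Let $s>1/2$. We recall that $H^s$ is an algebra, that $H^s\cdot H^{s-1}\subset H^{s-1}$, that $|f^2|_{H^s}\lesssim|f|_\infty|f|_{H^s}$, and that elements of $H^{s+1}_{ul}$ are multipliers of $H^s$ and $H^{s+1}$. We use the Kato-Ponce estimate \cite{KP} in the form given in \cite[Section 3.6]{Tay}:
\begin{equation}\label{KP}
|[\Lambda^s\partial_x,f]g|_{L^2}\lesssim|f|_{W^{1,\infty}}|g|_{H^s}+|f|_{H^{s+1}}|g|_\infty .
\end{equation}
The next statement is contained in \cite[Theorems 3.14 and 3.19]{BCD}, the case $\sigma=3/2$ following by interpolation.

\begin{proposition}\label{transport}
Let $s>1/2$, $s-1\le\sigma\le s+1$ and $\|u\|_{L^\infty_TH^{s+1}}\le R$. For $f_0\in H^\sigma$ and $F\in L^1_TH^\sigma$, the problem $f_t+uf_x=F$, $f(0)=f_0$, has a unique solution in $L^\infty_TH^\sigma$. It belongs to $C([0,T];H^\sigma)$ and
\[
|f(t)|_{H^\sigma}\le Ce^{CRt}\Big(|f_0|_{H^\sigma}+\int_0^t|F|_{H^\sigma}\Big).
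\]
\end{proposition}

We write the second equation of either system as
\begin{equation}\label{ut}
u_t=\cN(\zeta+u^2/2),
\end{equation}
with $\cN=-\partial_xG$ for \eqref{BPW} and $\cN=-(1+3\toh)^{-1}\partial_x$ for \eqref{BP}. The following two lemmas are proved in the Appendix. The first is a Liouville transformation based on the Ermakov-Pinney equation \cite{Pin}.

\begin{lemma}\label{normal}
Let $d\in C_b^\infty$ with $\inf d>0$, and let $q=d^{-2}(1+\frac34d_x^2)$. Then
\begin{equation}\label{schr}
\mfT u:=d(1+3\toh)u=d^{3/2}(-\partial_x^2+q)(d^{3/2}u).
\end{equation}
There is $p\in C_b^\infty$, sharing every period of $d$, such that
\begin{equation}\label{pinney}
p_{xx}=qp-p^{-3},\qquad(\sup q)^{-1/4}\le p\le(\inf q)^{-1/4}.
\end{equation}
Set $z=\int_0^xp^{-2}$, $A=pd^{-1/2}$ and $B=p^2d^{-3}$. Then $1+3\toh$ is invertible and, with $G$ acting in the variable $z$,
\begin{equation}\label{Nz}
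-(1+3\toh)^{-1}f_x=-B^{1/2}G(Af_z).
\end{equation}
\end{lemma}

\begin{lemma}\label{lemN}
For \eqref{BPW}, and for \eqref{BP} with $d$ as above, $\cN$ is bounded from $H^\sigma$ to $H^{\sigma+1}$ for all $\sigma\in\R$, and
\begin{equation}\label{Nul}
|\cN f|_\infty+|(\cN f)_x-af|_\infty\lesssim|f|_{L^1_{ul}},
\end{equation}
where $a=1$ for \eqref{BPW} and $a=d^{-2}$ for \eqref{BP}.
\end{lemma}

\section{Local existence and energy estimates}\label{sec3}
We treat both systems at once, in the form
\begin{equation}\label{gen}
\eta_t+u\eta_x=F(\eta,u):=-\eta u_x-(d_*u)_x,\qquad u_t=\cN(\eta+g+u^2/2),
\end{equation}
with $d_*\in H^{s+1}_{ul}$ and $g\in H^s$. For \eqref{BP}, under the hypotheses of Theorem \ref{thmC}, we take $d_*=d$ and $g=0$. For \eqref{BPW} with $b=b_1+b_2\in H^s+H^{s+1}_{ul}$, we take $d_*=1-b_2$ and $g=b_1$. In both cases $\zeta=\eta+g$ and $h=d_*+\eta$.

\subsection{Local well-posedness}
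\begin{proposition}\label{LWP}
Let $s>1/2$. For data in $Y^s$, system \eqref{gen} has a maximal solution in $C([0,T^*[;Y^s)$, which is unique in $L^\infty_TY^s$. If $T^*<\infty$, its $Y^s$ norm is unbounded. For $T<T^*$, the solution map is continuous from a neighborhood of the data into $C([0,T];Y^s)$.
\end{proposition}

\begin{proof}
$\bullet$ \emph{Existence and uniqueness.} By the product rules and Lemma \ref{lemN}, the pair of right-hand sides in \eqref{gen} is Lipschitz on bounded subsets of $Y^s$, both for the norm of $Y^s$ and for that of $Y^{s-1}$. To $(\bar\eta,\bar u)$ we associate the solution of
\[
\eta_t+\bar u\eta_x=F(\bar\eta,\bar u),\qquad u_t=\cN(\bar\eta+g+\bar u^2/2)
\]
with the prescribed data. By Proposition \ref{transport}, this map preserves a large ball of $L^\infty_TY^s$ if $T$ is small in terms of the norm of the data. The ball is complete for the norm of $L^\infty_TY^{s-1}$. In the equation for a difference, the only new source term is $(\bar u_1-\bar u_2)\partial_x\eta_2$, whose $H^{s-1}$ norm is $\lesssim|\bar u_1-\bar u_2|_{H^s}|\eta_2|_{H^s}$. So the map is a contraction in $L^\infty_TY^{s-1}$ for small $T$, and its fixed point lies in $C([0,T];Y^s)$. The same estimate gives uniqueness and Lipschitz dependence on the data in $Y^{s-1}$.

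$\bullet$ \emph{Continuity of the flow-map.} We follow an argument of Kato \cite{Kato}. It suffices to work on the interval above. Let the data of $(\eta_n,u_n)$ converge in $Y^s$ to those of $(\eta,u)$, so that $u_n\to u$ in $L^\infty_TH^s$. The solution operators of $\partial_t+u_n\partial_x$ are uniformly bounded from $H^s\times L^1_TH^s$ to $C([0,T];H^s)$. On the dense subspace $H^{s+1}\times L^1_TH^{s+1}$ they converge to that of $\partial_t+u\partial_x$, because $(u_n-u)f_x\to0$ in $L^1_TH^s$ when $f\in L^\infty_TH^{s+1}$. Hence they converge strongly. Applying this to $(\eta(0),F(\eta,u))$ gives
\[
|(\eta_n-\eta,u_n-u)(t)|_{Y^s}\le o(1)+C\int_0^t|(\eta_n-\eta,u_n-u)|_{Y^s},
\]
and Gronwall's lemma concludes.
\end{proof}

\subsection{A continuation criterion}
The lower bound on $u_x$ in the next proof is an idea of Amick \cite{Ami}.

\begin{proposition}\label{crit}
Assume that $h_0\ge0$. Then $h\ge0$, with $h>0$ if $h_0>0$, and
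\begin{equation}\label{mass}
|h(t)|_{L^1_{ul}}\le|h_0|_\infty\Big(1+2\int_0^t|u|_\infty\Big).
\end{equation}
Let $T\le T^*$ be finite and suppose that $\int_0^T|u|_\infty\le J<\infty$. Then $T<T^*$, and
\begin{equation}\label{Linf}
\sup_{[0,T]}\big(|h|_\infty+|u|_{W^{1,\infty}}+|u_t|_\infty\big)\le C,
\end{equation}
where $C$ depends only on $\cN$ and on bounds for $T$, $J$, $|h_0|_\infty$, $|u_0|_{W^{1,\infty}}$, $|b|_\infty$.
\end{proposition}

\begin{proof}
Since $u\in C([0,T^*[;C^1_b)$, its flow $X(t,\cdot)$ is a $C^1$ diffeomorphism, and the continuity equation gives
\begin{equation}\label{lag}
h(t,X(t,x))\,X_x(t,x)=h_0(x),\qquad X_x(t,x)=\exp\int_0^tu_x(t',X(t',x))\,dt' .
\end{equation}
This gives the sign of $h$. It also gives \eqref{mass}, because $|X(t,x)-x|\le\int_0^t|u|_\infty$.

By \eqref{ut}, \eqref{Nul} and \eqref{mass} we have $|u_t|_\infty\le C(1+|u|_\infty^2)$ on $[0,T[$. Since $\int_0^T|u|_\infty\le J$, Gronwall's lemma bounds $|u|_\infty$, and hence $|u_t|_\infty$. Then \eqref{Nul} yields
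\[
|u_{xt}-ah|_\infty\le C .
\]
As $ah\ge0$, we get $u_x\ge-C$. By \eqref{lag}, $h\le C$, and the last display now bounds $|u_x|_\infty$. This proves \eqref{Linf} on $[0,T[$.

Finally,
\[
(\partial_t+u\partial_x)\Lambda^s\eta=-[\Lambda^s\partial_x,u]\eta-\Lambda^s(d_*u)_x .
\]
The $L^2$ estimate for transport by a Lipschitz field, \eqref{KP}, \eqref{Linf} and Lemma \ref{lemN} give $|(\eta,u)(t)|_{Y^s}\le C'+C'\int_0^t|(\eta,u)|_{Y^s}$. The $Y^s$ norm thus stays bounded on $[0,T[$, so $T<T^*$.
\end{proof}

In particular, $T^*$ does not depend on $s$ when $h_0\ge0$.

\subsection{Proof of Theorem \ref{thmC}}
Only \eqref{life} remains. Take first $H^\infty$ data with $\inf h_0>0$, and set $r=h/d$ and
\[
\cE=\frac12(\mfT u,u)_{L^2}+\int d^2\sigma_0(r).
\]
Since $\zeta=d(r-1)$, the two equations give
\begin{align*}
\frac{d}{dt}\frac12(\mfT u,u)_{L^2}&=-\int d\,u\zeta_x+\frac13\int d_xu^3,\\
\frac{d}{dt}\int d^2\sigma_0(r)&=\int hu\,(d\ln r)_x=\int d\,u\zeta_x+\int d\,d_xu\,\sigma_0(r).
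\end{align*}
By \eqref{schr}, $|u|_{L^2}^2+|u|_\infty^2\lesssim\cE$. Hence $|\cE'|\lesssim|d_x|_\infty\cE^{3/2}$. By \eqref{sig}, $\cE(0)\lesssim N_0^2$, where $N_0=|\zeta_0|_{L^2}+|u_0|_{H^1}$. It follows that
\[
|u(t)|_\infty\lesssim N_0\qquad\text{for } t<\min\big(T^*,\,c\,(|d_x|_\infty N_0)^{-1}\big).
\]
Data in $Y^s$ with $h_0\ge0$ are limits of such data: replace $\zeta_0$ by $(1-\theta)\zeta_0$ with $\theta>0$ small, and mollify. So the bound holds for them too, by Proposition \ref{LWP}. Proposition \ref{crit} then gives $T^*\ge c\,(|d_x|_\infty N_0)^{-1}$, which is \eqref{life} in the original variables. \qed

\section{A priori estimates and global existence of solutions to \eqref{BPW}}\label{sec4}
\subsection{A uniformly local entropy estimate}
We localize Schonbek's entropy with a weight whose width $R$ is chosen in terms of the final time. Such weights are a known tool for infinite energy solutions in fluid mechanics, see for instance \cite{Zel}. The point is that the cubic flux comes with a factor $R^{-1}$, while the initial entropy is only $O(R)$.

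\begin{proposition}\label{apriori}
Let $(\zeta,u)$ be a solution of \eqref{BPW} given by Proposition \ref{LWP}, with $h_0\ge0$, and let $T>0$. Then $|u(t)|_\infty\le C$ for $t<\min(T,T^*)$, where $C$ depends only on bounds for $T$, $|b|_\infty$, $|h_0|_\infty$ and $|u_0|_{W^{1,\infty}}$.
\end{proposition}

\begin{proof}
Let $P=G(\zeta+u^2/2)$, so that $u_t=-P_x$ and $u_{xt}=\zeta+u^2/2-P$. By \eqref{lag}, along every characteristic we have $\frac{d}{dt}(\sigma_0(h)X_x)=(1-h)u_xX_x$, including where $h=0$. Therefore $\sigma_0(h)_t+(u\sigma_0(h))_x=(1-h)u_x$ in the sense of distributions. Since $\zeta+1-h=b$, the density $E=\frac12(u^2+u_x^2)+\sigma_0(h)$ satisfies
\begin{equation}\label{local}
E_t+\big(uP+u\sigma_0(h)-u^3/6\big)_x=bu_x .
\end{equation}
For $R\ge2$ set $\omega_y(x)=e^{-|x-y|/R}$ and
\[
Z(t)=\sup_{y\in\R}\int\omega_y(1+E(t))\,dx .
\]
The function $Z$ is continuous, $Z(0)\le C_1R$ and $|u|_\infty^2\lesssim Z$. Since $G\omega_y\le2\omega_y$, \eqref{sig} gives $\int\omega_y|P|\lesssim Z$. Testing \eqref{local} against $\omega_y$, for which $|\omega_y'|\le\omega_y/R$, we obtain
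\[
Z(t)\le C_1R+C_2\int_0^t\big(1+R^{-1}Z^{1/2}\big)Z ,
\]
with $C_1,C_2$ independent of $R$. Choose $R=\max(2,2C_1e^{2C_2T})$. As long as $Z\le R^2$ and $t\le T$, Gronwall's lemma gives $Z\le C_1Re^{2C_2T}\le R^2/2$. By continuity, $Z\le R^2$ for all $t<\min(T,T^*)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Assertion (2) follows from Propositions \ref{LWP}, \ref{crit} and \ref{apriori}. We now prove (1) and (3).

$\bullet$ \emph{Existence for bounded data.} Let $(\rho_n)$ be nonnegative mollifiers and set
\[
(b_n,\zeta_{0,n},u_{0,n})=\rho_n*\big(\chi(\cdot/n)(b,\zeta_0,u_0)\big).
\]
Then $1+\zeta_{0,n}-b_n\ge0$, so (2) provides global solutions $(\zeta_n,u_n)$ over the bottoms $b_n$. By Proposition \ref{apriori} they satisfy \eqref{Linf} uniformly in $n$, for each $T$. Along a subsequence, $u_n$ converges locally uniformly and $h_n$ converges weakly-$*$ in $L^\infty(]0,T[\times\R)$ for each $T$. This suffices to pass to the limit in the weak formulation with initial data.

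$\bullet$ \emph{Uniqueness for bounded data.} Given two solutions with the same data, set $v=u_1-u_2$ and $\Phi=\int_0^t(h_1u_1-h_2u_2)\,dt'$. Then $\Phi_x=h_2-h_1$, so $\Phi$ is Lipschitz, and
\[
\Phi_t+u_1\Phi_x=h_2v,\qquad v_t=(G-1)\Phi-\tfrac12\partial_xG\big((u_1+u_2)v\big).
\]
We integrate the first equation along the bi-Lipschitz flow of $u_1$ and get $|\Phi(t)|_\infty+|v(t)|_\infty\le C\int_0^t(|\Phi|_\infty+|v|_\infty)$. Hence $\Phi=v=0$.

$\bullet$ \emph{Norm inflation.} Let $b=0$ and $0\le s\le1/2$. Fix $\delta\in\,]0,1[$ and $\tau>0$, and let $\varphi=\chi(4\,\cdot)$. For $n$ large we take
\[
\zeta_0=a_n\varphi(x/l_n),\qquad a_n=\delta\,l_n^{s-1/2},
\]
with $l_n$ and $u_0$ chosen as follows. If $s<1/2$, we define $l_n$ by $a_n=n$ and set $u_0=-nx\chi(x/l_n)$. If $s=1/2$, we set
\[
u_0=-n\chi(x)\int_0^x\chi_n,\qquad \chi_n=\frac1m\sum_{j=m+1}^{2m}\chi(2^j\cdot),\qquad l_n=2^{-2m},
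\]
with $m=n^4$. Then $|\chi_n|_{H^{1/2}}\lesssim m^{-1/2}=n^{-2}$. In both cases $\delta\le a_n\le n$ and
\[
|(\zeta_0,u_0)|_{Y^s}\lesssim\delta,\quad|u_0|_\infty\le1,\quad|u_{0,x}|_\infty\lesssim n,\quad u_0=-nx\ \text{ on }[-l_n,l_n].
\]

Let $t\le\tau/n$. As long as $|u-u_0|_{W^{1,\infty}}\le\sqrt n$, \eqref{lag} gives $h\le C(\tau)n$, and \eqref{Nul} gives $|u_t|_{W^{1,\infty}}\le C(\tau)n$. By continuity, $|u-u_0|_{W^{1,\infty}}\le C(\tau)$ on $[0,\tau/n]$ for $n$ large. Moreover $u$ is odd in $x$, by uniqueness. So the characteristics issued from $[-l_n,l_n]$ stay there, $X(t,0)=0$, and $X_x(\tau/n,x)=e^{-\tau}(1+o(1))$ for $|x|\le l_n$ as $n\to\infty$. With $l=e^{-\tau}l_n$, \eqref{lag} yields
\[
h(\tau/n,ly)=e^\tau\big(1+a_n\varphi(y)\big)+o(a_n)\qquad\text{uniformly for }|y|\le1/2 .
\]
We test against $\varphi''(\cdot/l)$, which has mean zero and $H^{-s}$ norm $\lesssim l^{1/2+s}$. For $n$ large,
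\[
|\zeta(\tau/n)|_{H^s}\gtrsim e^\tau a_nl^{1/2-s}=\delta e^{(1/2+s)\tau},
\]
with a constant independent of $\delta$ and $\tau$. Choosing $\delta$ small, then $\tau$ large, then $n$ large proves (3). \qed

\section{Blow-up solutions of the Boussinesq-Peregrine system}\label{sec5}
\subsection{The bottom}
Fix $\delta\in\,]0,1]$. For a large integer $K$ we take
\begin{equation}\label{bottom}
b(x)=\frac{\delta}{K^2}\Big(\sin(Kx)+\sin(K^2x)+\sin\big((K^2+K)x\big)\Big).
\end{equation}
It has period $2\pi/K$, and $|b|_{W^{1,\infty}}\le3\delta$ and $d\ge1/2$ for $K$ large. Since $\delta$ is arbitrary, it suffices to prove blow-up over this bottom for one large $K$. Until the end of Subsection \ref{subprofile}, constants may depend on $\delta$ but not on $K$.

We use the variable $z$ of Lemma \ref{normal}. In this variable the coefficients have period $\ell=\int_0^{2\pi/K}p^{-2}dx$, and $\av{\cdot}$ denotes the mean in $z$ over a period. Setting $v=\frac12\av{AB}B^{-1/2}u$, we deduce from \eqref{ut} and \eqref{Nz} that
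\begin{equation}\label{eqv}
v_t=\cP(v^2)-\tfrac12\av{AB}\,G(A\zeta_z),\qquad\cP f:=-\av{AB}^{-1}G\big(A(Bf)_z\big).
\end{equation}
After an integration by parts, $\cP$ is an integral operator with exponentially decaying kernel. It is bounded on $C_0$ and from $L^\infty$ to $W^{1,\infty}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{coef}
For $K$ large, $\ell\sim K^{-1}$ and
\begin{equation}\label{P}
\cP f=G\big(\nu f-f_z-(r_1f)_z-r_2f_z\big),
\end{equation}
where $\nu$ is a positive constant, $r_1,r_2$ are smooth and $\ell$-periodic, and
\[
\nu\sim K^{-3},\qquad\av{r_1}=\av{r_2}=0,\qquad|r_1|_\infty+|r_2|_\infty\lesssim K^{-2}.
\]
\end{lemma}

\subsection{A discretely self-similar profile}\label{subprofile}
We first construct an exact blow-up solution of $v_t=\cP(v^2)$. The coefficients $r_1,r_2$ may be much larger than $\nu$, so their oscillation has to be used. Introduce the weights
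\[
w_0(\xi)=e^{-|\xi|/2}\ \le\ w_1(\xi)=\min\big(e^{\nu\xi/4},e^{-\xi/2}\big)\ \le\ 1 .
\]

\begin{proposition}\label{profile}
For $K$ large there exist $\lambda\in[\nu/2,3\nu/2]$ and a Lipschitz function $V(\xi,z)$, $\ell$-periodic in $z$, such that
\[
|V(\xi,z)-Q(\xi)|\lesssim K^{-3}w_1(\xi)
\]
and such that $U(\tau,z)=V(z-\tau,z)$ belongs to $C^1(\R;C_0)$ and solves
\begin{equation}\label{eqU}
U_\tau+\lambda U=\cP(U^2).
\end{equation}
\end{proposition}

\begin{proof}
$\bullet$ \emph{Reformulation.} We work with functions $f(\xi,z)$ that are $\ell$-periodic in $z$, so that $\av f$ is a function of $\xi$. Under the substitution $\xi=z-\tau$, the derivative $\partial_z$ becomes $D=\partial_\xi+\partial_z$, and $G$ becomes
\[
Gf(\xi,z)=\frac12\int_\R e^{-|y|}f(\xi-y,z-y)\,dy .
\]
This operator commutes with $\av\cdot$ and with derivatives. Set
\[
I_\lambda f(\xi,z)=\int_0^\infty e^{-\lambda y}f(\xi+y,z)\,dy,
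\]
which is the inverse of $\lambda-\partial_\xi$ on bounded functions. It suffices to solve $V=I_\lambda\cP(V^2)$. Indeed, this says that $U(\tau)=\int_0^\infty e^{-\lambda y}\cP(U(\tau-y)^2)\,dy$.

By \eqref{P}, $\cP f=(\nu-\partial_\xi)G\av f+\cR f$, where
\[
\cR f=(\nu-D)G(f-\av f)-DG(r_1f)-G(r_2Df).
\]
Write $\lambda=\nu-\kappa$, $V=Q+\phi$ and $g=2Q\phi+\phi^2$. We have $I_\lambda(\nu-\partial_\xi)=1+\kappa I_\lambda$, and $G(Q^2)=Q$ by \eqref{Q}. The equation for $V$ is therefore
\begin{equation}\label{eqphi}
\phi-2G(Q\av\phi)-\kappa I_\lambda Q=F(\phi,\kappa):=I_\lambda\cR(Q^2)+H(\phi,\kappa),
\end{equation}
where
\[
H(\phi,\kappa)=G\av{\phi^2}+I_\lambda\big(\kappa G\av g+\cR g\big).
\]

$\bullet$ \emph{Weighted estimates.} For $w\in\{w_0,w_1\}$ define
\[
|f|_w=|f/w|_{L^\infty(\R^2)},\qquad[f]_w=|f|_w+K^{-1}|Df|_w,\qquad\|f\|_w=[f]_w+|\partial_\xi f|_w .
\]
Since $w(\xi-y)\le e^{|y|/2}w(\xi)$, the operators $G$, $DG$ and $D^2G=G-1$ are bounded for $|\cdot|_w$, uniformly in $K$.

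If $\av f=0$, then $\Phi=\int_0^zf\,dz'$ is periodic in $z$ and $f=D\Phi-\partial_\xi\Phi$. Also $|\Phi|_w\le\ell|f|_w$ and $|\partial_\xi\Phi|_w\le\ell|\partial_\xi f|_w$. Hence
\begin{equation}\label{aver}
|Gf|_w+|DGf|_w\lesssim K^{-1}\big(|f|_w+|\partial_\xi f|_w\big)\qquad\text{if }\av f=0 .
\end{equation}
We apply \eqref{aver} to $f-\av f$ and use $|r_1f|_w+|r_2Df|_w\lesssim K^{-1}[f]_w$. This gives $|\cR f|_w\lesssim K^{-1}\|f\|_w$ and $|D\cR f|_w\lesssim\|f\|_w$, that is,
\begin{equation}\label{R1}
[\cR f]_w\lesssim K^{-1}\|f\|_w .
\end{equation}
Next, $\cR(Q^2)=-DG(r_1Q^2)-G(r_2(Q^2)')$. The functions $r_1Q^2$ and $r_2(Q^2)'$ have mean zero in $z$. They and their $\xi$-derivatives are $O(K^{-2}w_0)$. So \eqref{aver} yields
\begin{equation}\label{R2}
[\cR(Q^2)]_{w_0}\lesssim K^{-3},\qquad\av{\cR(Q^2)}=0 .
\end{equation}

Finally, let $|\kappa|\le\nu/2$. Direct integration gives $I_\lambda w_0\lesssim w_1$. The inequality $w_1(\xi+y)\le e^{\nu y/4}w_1(\xi)$, $y\ge0$, gives $I_\lambda w_1\le4\nu^{-1}w_1$. As $I_\lambda$ commutes with $D$ and $\partial_\xi I_\lambda=\lambda I_\lambda-1$, we get
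\begin{equation}\label{I}
\|I_\lambda f\|_{w_1}\lesssim[f]_{w_0},\qquad\|I_\lambda f\|_{w_1}\lesssim K^3[f]_{w_1}.
\end{equation}
Clearly $\|Q\phi\|_{w_0}\lesssim\|\phi\|_{w_1}$ and $\|\phi^2\|_{w_1}\lesssim\|\phi\|_{w_1}^2$. We combine \eqref{R1} with the first inequality of \eqref{I} for the term $2Q\phi$ of $g$, and with the second for the term $\phi^2$. The result is
\begin{equation}\label{H}
\|H(\phi,\kappa)\|_{w_1}\lesssim K^{-1}\|\phi\|_{w_1}+K^2\|\phi\|_{w_1}^2 .
\end{equation}

$\bullet$ \emph{The linear problem.} On $C_0(\R)$, the operator $\mathcal L\psi=\psi-2G(Q\psi)$ is a compact perturbation of the identity. Its kernel consists of the decaying solutions of $-\psi''+\psi-2Q\psi=0$, so it equals $\R Q'$. Since $G(2QQ')=Q'$, we have $\int QQ'\mathcal L\psi=0$ for all $\psi$. By the Fredholm alternative, the range of $\mathcal L$ is exactly $\{f:\int QQ'f=0\}$. Let $\mathcal S$ be a bounded right inverse of $\mathcal L$ on this range. It does not depend on $K$. Note also that
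\[
\int QQ'I_\lambda Q=\frac12\int Q^2(Q-\lambda I_\lambda Q)=\frac12\int Q^3+O(\lambda).
\]
Given $(\phi,\kappa)$, with $\lambda=\nu-\kappa$ and $F=F(\phi,\kappa)$, we may thus define
\begin{gather*}
\kappa^*=-\frac{\int QQ'\av F}{\int QQ'I_\lambda Q},\qquad\psi=\mathcal S\big(\av F+\kappa^*I_\lambda Q\big),\\
\phi^*=F+\kappa^*I_\lambda Q+2G(Q\psi).
\end{gather*}
Then $\av{\phi^*}=\psi$, so any fixed point of $(\phi,\kappa)\mapsto(\phi^*,\kappa^*)$ solves \eqref{eqphi}. Moreover,
\begin{equation}\label{lin}
|\kappa^*|\lesssim|\av F|_\infty,\qquad\|\phi^*\|_{w_1}\lesssim\|F\|_{w_1}.
\end{equation}

$\bullet$ \emph{The fixed point.} Let
\[
\mathcal B=\big\{(\phi,\kappa):\ \|\phi\|_{w_1}\le C_1K^{-3},\ |\kappa|\le\nu/2\big\},\qquad C_1\ge1 .
\]
By \eqref{R2}, $\av F=\av H$. On $\mathcal B$, the estimates \eqref{R2}--\eqref{lin} therefore give
\[
\|\phi^*\|_{w_1}\le CK^{-3}+CC_1^2K^{-4},\qquad|\kappa^*|\le CC_1^2K^{-4},
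\]
with $C\ge1$ independent of $C_1$ and $K$. Take $C_1=2C$. Since $\nu\sim K^{-3}$, the map sends $\mathcal B$ into itself for $K$ large.

Fix such a $K$. The set $\mathcal B$ is convex. It is compact for the uniform norm by the Arzel\`a-Ascoli theorem, as $w_1$ vanishes at $\pm\infty$. The map is continuous for this norm, because $G$, $\cR$ and $\mathcal S$ are bounded and $I_\lambda$ is norm continuous in $\lambda>0$. Schauder's theorem provides a fixed point.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
We fix $K$ so large that Proposition \ref{profile} holds, that $|U|\le2$, and that $U(\tau,z)\ge1$ for $|z-\tau|\le1$. This is possible since $Q\le3/2$ and $Q(1)>1$. Constants may now depend on $K$.

We do not need $U$ to be stable. We show that it has finitely many unstable directions and adjust them by Brouwer's theorem, as is customary in such constructions (see for instance \cite{CMM}).

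$\bullet$ \emph{Self-similar variables.} Let $\rho>0$ be small and $0<T\le\rho$. Set
\[
\tau=\frac1\lambda\ln\frac T{T-t},\qquad c=\frac{d\tau}{dt}=\frac1{\lambda(T-t)}=\frac{e^{\lambda\tau}}{\lambda T}.
\]
Consider the solution of \eqref{BP} with $\zeta_0=0$ and $u_0\in C_c^\infty$, so that $h_0=d>0$. Write $v=c\,(U(\tau)+\psi(\tau))$. By \eqref{eqv} and \eqref{eqU}, the following equation holds in $C_0$:
\begin{equation}\label{eqpsi}
\psi_\tau+\lambda\psi-2\cP(U\psi)=\cP(\psi^2)+f,\qquad f=-\tfrac12c^{-2}\av{AB}G(A\zeta_z).
\end{equation}
As long as $|\psi|_\infty\le1$, we have $\int_0^t|u|_\infty dt'\lesssim\tau$. By Proposition \ref{crit} the solution then continues and stays smooth, and by \eqref{mass} and \eqref{Nul},
\begin{equation}\label{force}
|f(\tau)|_\infty\lesssim c^{-2}(1+\tau)\lesssim\rho^2e^{-\lambda\tau}.
\end{equation}

$\bullet$ \emph{The period map.} Let $\cM_0:\psi(0)\mapsto\psi(\ell,\cdot+\ell)$ be the operator on $C_0$ defined by the linear equation $\psi_\tau+\lambda\psi=2\cP(U\psi)$. Since $U(\tau)\in C_0$, the operator $\psi\mapsto\cP(U(\tau)\psi)$ is compact, and it is norm continuous in $\tau$. By Duhamel's formula, $\cM_0$ is the sum of $e^{-\lambda\ell}$ times a translation and of a compact operator. By the analytic Fredholm theorem, its spectrum outside the closed disc of radius $e^{-\lambda\ell}$ consists of isolated eigenvalues of finite multiplicity.

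Choose $\vartheta\in\,]e^{-\lambda\ell},1[$ such that $\cM=\vartheta^{-1}\cM_0$ has no spectrum on the unit circle. Let $\Pi_s$ and $\Pi_u$ be the spectral projections of $\cM$ inside and outside this circle. They are real, the range $\mathcal X_u$ of $\Pi_u$ has finite dimension, and
\begin{equation}\label{dich}
\sum_{k\ge0}\big(\|\cM^k\Pi_s\|+\|\cM^{-k-1}\Pi_u\|\big)<\infty,
\end{equation}
where negative powers are taken on $\mathcal X_u$.

Set $\psi_k=\vartheta^{-k}\psi(k\ell,\cdot+k\ell)$. We claim the following for $\rho$ small, with $C$ independent of $k$, $\rho$ and $T$. If $\psi_0,\dots,\psi_k$ are defined and have norm at most $\rho$, then the solution exists for $\tau\le(k+1)\ell$ and
\begin{equation}\label{step}
\sup_{k\ell\le\tau\le(k+1)\ell}|\psi(\tau)|_\infty\le C\rho\,\vartheta^k,\qquad|\psi_{k+1}-\cM\psi_k|_\infty\le C\rho^2 .
\end{equation}
Indeed, by induction on $k$ we have $|\psi|_\infty\le1$ on $[0,k\ell]$. As long as this bound persists in $[k\ell,(k+1)\ell]$, \eqref{force} gives $|f|_\infty\lesssim\rho^2\vartheta^k$. Gronwall's lemma in \eqref{eqpsi} then gives $|\psi|_\infty\le C\rho\vartheta^k<1$. This proves existence and the first inequality. The right-hand side of \eqref{eqpsi} is thus $O(\rho^2\vartheta^k)$ on this interval. The second inequality follows from Duhamel's formula, since $U(\tau+\ell,z+\ell)=U(\tau,z)$ and $\cP$ commutes with the translation by $\ell$.

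$\bullet$ \emph{A family of initial data.} As $C_c^\infty$ is dense in $C_0$ and $\mathcal X_u$ has finite dimension, $\Pi_u$ has a linear right inverse $\mathcal X_u\to C_c^\infty$. So every element of $C_0$ is a limit of $C_c^\infty$ functions with the same image under $\Pi_u$. We apply this to $U(0)$ and to a basis of $\mathcal X_u$. We obtain an affine map $\alpha\mapsto\psi_0(\alpha)$ on the ball $\mathcal B_\rho=\{\alpha\in\mathcal X_u:|\alpha|_\infty\le\rho\}$, independent of $T$, such that
\[
U(0)+\psi_0(\alpha)\in C_c^\infty,\qquad\Pi_u\psi_0(\alpha)=\alpha,\qquad|\Pi_s\psi_0(\alpha)|_\infty\le\rho^2 .
\]
We take $v(0)=(\lambda T)^{-1}(U(0)+\psi_0(\alpha))$. Then $u_0\in C_c^\infty$, and $|u_0|_{H^1}\lesssim T^{-1}$ once $\rho$ is fixed.

$\bullet$ \emph{Choice of $\alpha$.} Let $\theta:\R_+\to[0,1]$ be continuous, equal to $1$ on $[0,\rho/2]$ and to $0$ on $[\rho,\infty[$. Put $\theta_0(\alpha)=\theta(|\psi_0|_\infty)$. Where $\theta_k(\alpha)>0$, define
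\[
\theta_{k+1}(\alpha)=\theta_k(\alpha)\,\theta(|\psi_{k+1}|_\infty),\qquad N_k(\alpha)=\theta_k(\alpha)\,(\psi_{k+1}-\cM\psi_k),
\]
and set $\theta_{k+1}=0$, $N_k=0$ elsewhere. On $\{\theta_k>0\}$, the function $\psi_{k+1}$ is defined and bounded by \eqref{step}, and it is continuous in $\alpha$ by Proposition \ref{LWP}. By induction, $\theta_k$ and $N_k$ are continuous on $\mathcal B_\rho$, and $|N_k|_\infty\le C\rho^2$. By \eqref{dich}, for $\rho$ small the map
\[
\alpha\longmapsto-\sum_{j\ge0}\cM^{-j-1}\Pi_uN_j(\alpha)
\]
is continuous from $\mathcal B_\rho$ to itself. Let $\alpha$ be a fixed point, and set
\[
\psi_k^*=\cM^k\Pi_s\psi_0+\sum_{j<k}\cM^{k-1-j}\Pi_sN_j-\sum_{j\ge k}\cM^{k-1-j}\Pi_uN_j .
\]
Then $\psi_0^*=\psi_0$ and $\psi_{k+1}^*=\cM\psi_k^*+N_k$. By \eqref{dich}, $|\psi_k^*|_\infty\le C\rho^2\le\rho/2$ for all $k$. An induction now shows that $\theta_k(\alpha)=1$ and $\psi_k=\psi_k^*$ for all $k$.

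$\bullet$ \emph{Conclusion.} For this $\alpha$, \eqref{step} holds for every $k$. The solution therefore exists for all $\tau\ge0$, that is, on $[0,T[$. It is smooth and has $h>0$ by Proposition \ref{crit}. For $\rho$ small,
\[
\big|\lambda(T-t)\,v(t)-U(\tau)\big|_\infty\le C\rho\,\vartheta^{\tau/\ell}\le\frac12 .
\]
Since $|U|\le2$, and $U\ge1$ for $|z-\tau|\le1$, this proves \eqref{rate} with $T_0=\rho$. \qed

\section{Appendix}
\subsection{Proof of Lemmas \ref{normal} and \ref{lemN}}
Expanding \eqref{deftoh} with $b_x=-d_x$ gives
\[
\mfT u=-(d^3u_x)_x+\big(d-\tfrac32d^2d_{xx}\big)u .
\]
With $W=d^{3/2}u$ we have
\[
(d^3u_x)_x=d^{3/2}\Big(W_{xx}-\Big(\frac{3d_{xx}}{2d}+\frac{3d_x^2}{4d^2}\Big)W\Big),
\]
and \eqref{schr} follows.

Let $p_-\le p_+$ be the two constants in \eqref{pinney}, and let $\gamma=\sup q+3p_-^{-4}$. Consider the map
\[
p\longmapsto(\gamma-\partial_x^2)^{-1}\big((\gamma-q)p+p^{-3}\big)
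\]
on continuous functions with values in $[p_-,p_+]$. On this interval the derivative of $(\gamma-q)p+p^{-3}$ in $p$ lies in $[0,\gamma-\inf q]$. The expression is at least $\gamma p_-$ at $p_-$ and at most $\gamma p_+$ at $p_+$. So the map preserves this set of functions and is a contraction for the uniform norm. Its fixed point solves \eqref{pinney} and hence lies in $C_b^\infty$. By uniqueness it shares the periods of $d$.

For any function $y$ of $z$, \eqref{pinney} gives $(-\partial_x^2+q)(py)=p^{-3}(y-y_{zz})$. Hence
\[
(1+3\toh)(B^{1/2}y)=d^{1/2}p^{-3}(1-\partial_z^2)y .
\]
Since $f_x=p^{-2}f_z$, this proves \eqref{Nz} and Lemma \ref{normal}.

The change of variable $x\mapsto z$ preserves $L^1_{ul}$. It also preserves every $H^\sigma$, by the chain rule, duality and interpolation. Lemma \ref{lemN} for \eqref{BP} then follows from
\[
\cN f=B^{1/2}\big(G(A_zf)-\partial_zG(Af)\big),\qquad-\partial_z^2G=1-G,\qquad p^{-2}B^{1/2}A=d^{-2},
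\]
because $G$ and $\partial G$ map $L^1_{ul}$ to $L^\infty$. For \eqref{BPW} the same argument applies with $A=B=p=1$. \qed

\subsection{Proof of Lemma \ref{coef}}
From \eqref{bottom}, $d=1+O(K^{-2})$ and
\[
d_x=-\delta\big(\cos(K^2x)+\cos((K^2+K)x)\big)+O(K^{-1}).
\]
Therefore
\[
q=1+\tfrac34\delta^2\big(1+\cos(Kx)+\Theta(x)\big)+O(K^{-1}),
\]
where
\[
\Theta(x)=\tfrac12\cos(2K^2x)+\tfrac12\cos(2(K^2+K)x)+\cos((2K^2+K)x)
\]
has a primitive of size $O(K^{-2})$. By definition $q\sim1$, so \eqref{pinney} gives $p\sim1$ and $p_{xx}=O(1)$. Since $p$ has period $2\pi/K$, it follows that $p_x=O(K^{-1})$ and $p=p_0+O(K^{-2})$, with $p_0=p(0)$. We insert this in \eqref{pinney} and use that $p_{xx}$ has mean zero in $x$:
\[
p_{xx}=\tfrac34\delta^2p_0\big(\cos(Kx)+\Theta(x)\big)+O(K^{-1}).
\]
Integrating within one period and using that $p_x$ has mean zero in $x$, we find
\begin{equation}\label{px}
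p_x=\tfrac34\delta^2p_0K^{-1}\sin(Kx)+O(K^{-2}).
\end{equation}

Let $M=AB=p^3d^{-7/2}$. Then
\[
\ell=\frac{2\pi}{Kp_0^2}\big(1+O(K^{-2})\big),\qquad\av M=p_0^3+O(K^{-2}).
\]
Logarithmic differentiation gives the identity
\[
AB_z=M\Big(\frac{2p_z}p-\frac{3d_z}d\Big)=\frac67M_z-\frac47\,\frac{Mp_z}{p}.
\]
Set
\[
m=\frac M{\av M}-1=O(K^{-2}),\qquad j=\frac{4Mp_z}{7\av Mp}=O(K^{-1}),\qquad\nu=\av j .
\]
Let $r_1$ be the periodic primitive in $z$, with mean zero, of $\frac67m_z-j+\nu$, and let $r_2=m-r_1$. Both have mean zero and are $O(K^{-2})$. Moreover,
\[
\av M^{-1}A(Bf)_z=(1+m)f_z+(\partial_zr_1-\nu)f=f_z+(r_1f)_z+r_2f_z-\nu f,
\]
which is \eqref{P}.

It remains to compute $\nu$. The integral of $p^2p_x$ over a period vanishes, so
\[
\nu=\frac4{7\av M\ell}\int_0^{2\pi/K}p^2p_x\,(d^{-7/2}-1)\,dx .
\]
We have $d^{-7/2}-1=\frac72b+O(K^{-4})$, and the mean in $x$ of $b\sin(Kx)$ is $\frac12\delta K^{-2}$. With \eqref{px} we conclude that
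\[
\nu=\tfrac34\,p_0^2\,\delta^3K^{-3}+O(K^{-4}).
\]
Hence $\nu>0$ and $\nu\sim K^{-3}$ for $K$ large. \qed

\begin{thebibliography}{99}
\bibitem{Ami} C.~J.~Amick, Regularity and uniqueness of solutions to the Boussinesq system of equations, {\it J. Differential Equations} {\bf 54} (1984), 231--247.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer (2011).

\bibitem{Bur} C.~Burtea, Long time existence results for bore-type initial data for BBM-Boussinesq systems, arXiv:1603.03397.

\bibitem{CMM} R.~C\^ote, Y.~Martel and F.~Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, {\it Rev. Mat. Iberoam.} {\bf 27} (2011), 273--302.

\bibitem{DI} V.~Duch\^ene and S.~Israwi, Well-posedness of the Green-Naghdi and Boussinesq-Peregrine systems, {\it Ann. Math. Blaise Pascal} {\bf 25} (2018), 21--74.

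\bibitem{Kato} T.~Kato, Quasi-linear equations of evolution, with applications to partial differential equations, Lecture Notes in Math. 448, Springer (1975), 25--70.

\bibitem{KP} T.~Kato and G.~Ponce, Commutator estimates and the Euler and Navier-Stokes equations, {\it Comm. Pure Appl. Math.} {\bf 41} (1988), 891--907.

\bibitem{KS} C.~Klein and J.-C.~Saut, Numerical study of the Amick-Schonbek system, arXiv:2311.17517.

\bibitem{LSX} Q.~Lu, J.-C.~Saut and L.~Xu, Long time existence for a Boussinesq-like system with strong topography variation, arXiv:2507.17282.

\bibitem{Mes} B.~M\'esognon-Gireau, The Cauchy problem on large time for a Boussinesq-Peregrine equation with large topography variations, {\it Adv. Differential Equations} {\bf 22} (2017), 457--504.

\bibitem{MT} L.~Molinet and R.~Talhouk, Global solutions for the one-dimensional Boussinesq-Peregrine system under small bottom variation, arXiv:2406.04711.

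\bibitem{MTZ} L.~Molinet, R.~Talhouk and I.~Zaiter, The classical Boussinesq system revisited, {\it Nonlinearity} {\bf 34} (2021), 744--775; arXiv:2001.11870.

\bibitem{Per} D.~H.~Peregrine, Long waves on a beach, {\it J. Fluid Mech.} {\bf 27} (1967), 815--827.

\bibitem{Pin} E.~Pinney, The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$, {\it Proc. Amer. Math. Soc.} {\bf 1} (1950), 681.

\bibitem{Sch} M.~E.~Schonbek, Existence of solutions for the Boussinesq system of equations, {\it J. Differential Equations} {\bf 42} (1981), 325--352.

\bibitem{Tay} M.~E.~Taylor, {\it Pseudodifferential Operators and Nonlinear PDE}, Progress in Mathematics 100, Birkh\"auser (1991).

\bibitem{Zel} S.~Zelik, Infinite energy solutions for damped Navier-Stokes equations in $\R^2$, {\it J. Math. Fluid Mech.} {\bf 15} (2013), 717--745.
\end{thebibliography}
\end{document}
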